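\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Real}{\mathbf{R}}
\newcommand{\Integ}{\mathbf{Z}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Fast mixing by smooth two-dimensional flows is unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

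\begin{document}

\begin{abstract}
A smooth incompressible flow mixes at most exponentially fast, and many random
flows attain this rate. We show that on the two-dimensional torus the rate is
never stable. Every smooth time-dependent flow is a $C^\infty$ limit of flows
that mix at most polynomially fast. For every frequency vector with an
irrational ratio and every smooth, nowhere locally constant initial datum, a
$C^\infty$-generic quasi-periodic flow mixes the datum at no exponential or
stretched exponential rate, and its dissipation time is not bounded by any power
of the logarithm of the diffusivity. The proof uses the speed of mixing itself
to steer one particle through the folds of the flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a divergence-free velocity field on $\Tor^2=\Real^2/\Integ^2$, and let
$\theta$ be a mean-zero scalar carried by it:
\begin{equation}\label{eq:transport}
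\partial_t\theta+u\cdot\nabla\theta=0,\qquad \div u=0,\qquad
\theta(0,\cdot)=\theta_0 .
\end{equation}
Mixing is commonly measured by the decay of $\norm{\theta(t)}_{\dot H^{-s}}$ for
some $s>0$. If $\nabla u$ stays bounded in $L^p$ with $p>1$, the decay is at most
exponential. This goes back to Crippa and De Lellis~\cite{cdl}; see
also~\cite{ikx,seis}. L\'eger~\cite{leger} obtained it for every $s>0$ by proving
that
\[
\mathcal V(\theta)=\sum_{k\ne0}\log\abs{k}\,\abs{\hat\theta(k)}^2
\]
grows at most linearly. At $p=1$ the exponential bound was conjectured by
Bressan~\cite{bressan} and recently disproved by Bou-Rabee and
Cooperman~\cite{brc}.

For $p>1$ the bound is attained. There are flows designed for a given
datum~\cite{acm,yz}, time-periodic flows of Sobolev or Lipschitz regularity that
mix all data~\cite{ez,elm}, and spatially regular random flows that mix
exponentially with probability one~\cite{bbps,bczg,cooperman}. In dimension three
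there is even a smooth steady example~\cite{jz}. The random examples suggest that
the exponential rate might be a robust feature of vigorous stirring.

\begin{question*}
Is there a smooth two-dimensional flow that mixes exponentially fast and keeps
doing so after every small smooth perturbation? Is there at least an open set of
exponential mixers among the smooth flows driven by finitely many given
frequencies?
\end{question*}

We answer the first question in the negative (Theorem~\ref{thm:unstable}). After
an arbitrarily small perturbation, any smooth flow satisfies
\[
\norm{\theta(t)}_{\dot H^{-s}}\ge c\,(1+t)^{-1-s}.
\]
We answer the second in the negative as soon as two of the frequencies are
incommensurate (Theorem~\ref{thm:generic}). For a generic flow with these
frequencies, of any amplitude,
\[
\limsup_{t\to\infty}\,e^{t^\gamma}\norm{\theta(t)}_{\dot H^{-s}}=\infty
\qquad\text{for all }\gamma,s>0 .
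\]
We do not settle the second question for a single frequency, that is, for flows
with a fixed period. Section~\ref{sec:open} explains where the proof stops.

The closest earlier results are those of Newhouse~\cite{newhouse} and of
Ma\~n\'e and Bochi~\cite{bochi} on area-preserving maps. They use perturbations
that are small only in $C^1$, and ours are small in $C^\infty$. The main new step
is a quantitative one. If a flow mixes fast, then kicks of size $\eta$ can move
any particle, together with an infinitesimal segment through it, to any position
and direction in a time polynomial in $\abs{\log\eta}$. This lets us cancel the
stretching of one particle while it is still small.
Section~\ref{sec:discussion} compares the results with the literature in more
detail.

\section{Statement of the main results}

Throughout, a \emph{smooth flow} is a divergence-free field on
$[0,\infty)\times\Tor^2$ which is bounded together with each of its derivatives.
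We write $\Phi_{s,t}$ for its flow map from time $s$ to time $t$. We say that $u$
\emph{mixes uniformly at rate $\rho$} if, for some $k$,
\begin{equation}\label{eq:uniform}
\Bigl|\int_{\Tor^2}h\,(g\circ\Phi_{m,m+n})\,dx\Bigr|
\le\rho(n)\norm{h}_{C^k}\norm{g}_{C^k}
\end{equation}
for all integers $m,n\ge0$ and all smooth $g,h$ with $\int h=0$.

\begin{theorem}\label{thm:unstable}
Let $u$ be a smooth flow and $x_0\in\Tor^2$. For every small $\eta>0$ there is a
smooth flow $\tilde u$ such that
\[
\norm{\tilde u-u}_{C^k([0,\infty)\times\Tor^2)}\le C_k\eta\quad\text{for all }k,
\qquad
\Lambda:=\sup_{t\ge0}\norm{D\tilde\Phi_{0,t}(x_0)}<\infty .
\]
The constants $C_k$ and $C$ depend only on $u$, and:
\begin{enumerate}[label={\alph*)}]
\item in all cases $\Lambda\le\exp(C\eta^{-3})$;
\item if $u$ mixes uniformly at an exponential rate, then $\Lambda\le\eta^{-C}$.
\end{enumerate}
It follows that:
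\begin{enumerate}[label={\alph*)},resume]
\item if $\theta_0$ is continuous with mean zero and $\theta_0(x_0)\ne0$, the
scalar carried by $\tilde u$ satisfies
$\norm{\theta(t)}_{\dot H^{-s}}\ge c\,(1+t)^{-1-s}$ for all $s>0$ and $t\ge0$,
with $c=c(\tilde u,\theta_0,s)>0$.
\end{enumerate}
\end{theorem}

Next we fix the time dependence. Let $d\ge2$, and let $\calX$ be the Fr\'echet
space of smooth maps $U:\Tor^d\times\Tor^2\to\Real^2$ that are divergence-free in
the second variable. Given $\omega\in\Real^d$, each $U\in\calX$ defines the
quasi-periodic flow
\[
u(t,x)=U(t\omega,x).
\]
A property is \emph{generic} if it holds on a countable intersection of dense open
subsets of $\calX$.

For $\kappa>0$ let $S^\kappa_{s,t}$ be the solution operator of
$\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta$ on mean-zero $L^2$
functions. The \emph{dissipation time} is
\[
\tdis(\kappa)=\inf\bigl\{t>0:\norm{S^\kappa_{s,s+t}}\le\tfrac12
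\text{ for all }s\ge0\bigr\}.
\]

\begin{theorem}\label{thm:generic}
Assume that two of the coordinates of $\omega$ have an irrational ratio.
\begin{enumerate}[label={\alph*)}]
\item Let $\theta_0$ be smooth, with mean zero, and not constant on any nonempty
open set. For generic $U\in\calX$ the solution of~\eqref{eq:transport} satisfies
\[
\limsup_{t\to\infty}\,e^{t^\gamma}\norm{\theta(t)}_{\dot H^{-s}}=\infty
\qquad\text{for all }\gamma,s>0 .
\]
\item For generic $U\in\calX$,
\[
\limsup_{\kappa\to0}\,\frac{\tdis(\kappa)}{\abs{\log\kappa}^p}=\infty
\qquad\text{for all }p>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
No Diophantine or Liouville condition is imposed on $\omega$, and $\omega$ is not
perturbed. Part a) applies to every nonzero real-analytic datum with mean zero,
such as $\sin 2\pi x_1$.
\end{remark}

\section{Proofs}

Put $f_j=\Phi_{j,j+1}$. Fix $L\ge2$ bounding $\abs{u}$, $\abs{\nabla u}$, and the
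first two derivatives of all the maps $f_j$ and $f_j^{-1}$. Unless we say
otherwise, $c$ and $C$ depend only on $L$, and $\eta$ is small. Matrices carry
the operator norm. Recall that $\norm{A^{-1}}=\norm{A}$ for $A\in SL_2(\Real)$.

\begin{definition}
An \emph{$\eta$-chain} is a sequence of points $x_j$, indexed by consecutive
times, with $\dist(f_j(x_j),x_{j+1})\le\eta$. The \emph{connection time}
$\tau(\eta)$ is the least integer $T\ge1$ such that, for all $m\ge0$ and
$x,y\in\Tor^2$, there is an $\eta$-chain with $x_m=x$ and $x_{m+T}=y$.
\end{definition}

The function $\tau$ is nonincreasing. Two points can also be connected in any
number of steps larger than $\tau(\eta)$, by first following the flow. Mixing and
dissipation enter the argument only through the following bounds.

\begin{lemma}\label{lemma:connection}
\leavevmode
\begin{enumerate}[label={\alph*)}]
\item For every smooth flow, $\tau(\eta)\le C\eta^{-2}$.
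\item If~\eqref{eq:uniform} holds, $n\ge1$ and $\rho(n)\le c_k\eta^{2k+4}$, then
$\tau(\eta)\le n+1$.
\item For every smooth flow,
$\tau(\eta)\le C\abs{\log\eta}\,(1+\tdis(\eta^4))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_j$ be the set of points reached at time $j$ by $\eta$-chains with $x_m=x$.
Then $E_{j+1}$ is the closed $\eta$-neighborhood of $f_j(E_j)$. If
$E_{j+1}\ne\Tor^2$, some point lies at distance exactly $\eta/2$ from $f_j(E_j)$.
The open disc of radius $\eta/2$ around it is contained in
$E_{j+1}\setminus f_j(E_j)$. Since $f_j$ preserves area,
$\abs{E_{j+1}}\ge\abs{E_j}+\pi\eta^2/4$. This proves a).

For b), take smooth probability densities $h_0$ and $g$, supported within $\eta$
of $f_m(x)$ and of $y$ respectively, with $C^k$ norms at most $C_k\eta^{-k-2}$.
Applying~\eqref{eq:uniform} to $h=h_0-1$ gives
$\int h_0\,(g\circ\Phi_{m+1,m+1+n})>0$. So an orbit joins the two supports, and
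it provides the chain.

Part c) is proved in the appendix.
\end{proof}

In the other direction, a single orbit with little stretching makes the
connection time large.

\begin{lemma}\label{lemma:stay}
Let $x_m,\dots,x_{m+T}$ be an orbit, $T\ge1$, such that
$\norm{D\Phi_{i,j}(x_i)}\le\Gamma$ whenever $m\le i\le j\le m+T$. Let $(y_j)$ be
an $\eta$-chain, $\eta\ge0$, with $\dist(x_m,y_m)\le r$. If
\[
R:=2\Gamma(r+T\eta)\le\frac1{2L\Gamma T},
\]
then $\dist(x_j,y_j)\le R$ for $m\le j\le m+T$. In particular
\begin{equation}\label{eq:slow}
\tau\Bigl(\frac1{4L\Gamma^2T^2}\Bigr)>T .
\end{equation}
\end{lemma}

\begin{proof}
Lift to the plane and put $e_j=y_j-x_j$. Then $e_{j+1}=Df_j(x_j)e_j+b_j$ with
$\abs{b_j}\le\eta+L\abs{e_j}^2$. If $\abs{e_i}\le R$ for $m\le i<j$, summing this
recursion gives
\[
\abs{e_j}\le\Gamma(r+T\eta)+\Gamma TLR^2\le R .
\]
For~\eqref{eq:slow} take $r=0$. As $R\le1/4$, the chains that start at $x_m$ do
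not reach the whole torus in $T$ steps.
\end{proof}

We now look for places where the direction of a segment is easy to change.
Consider an orbit $(x_j)$ and nonzero vectors with $v_{j+1}=Df_j(x_j)v_j$. Given
$\lambda>1$, a \emph{peak} is a triple of times $i<l<j$ such that
\[
\abs{v_l}\ge\lambda\max(\abs{v_i},\abs{v_j}).
\]
One should think of the tip of a fold, where a material curve was first stretched
and then compressed. A \emph{plateau of length $T$} is a run of $T+1$ consecutive
times on which $\max\abs{v_j}\le\lambda^3\min\abs{v_j}$.

\begin{lemma}\label{lemma:peak}
Let $\lambda\ge16$ and let $T\ge1$ be an integer. In every time interval of length
at least $C(T+T^2/\log\lambda)$, some vector along some orbit has either a peak or
a plateau of length $T$.
\end{lemma}

\begin{proof}
Suppose that there is neither in $[n,n+NT]$, where $N\ge3$. We shall bound $N$.

\emph{Step 1.} For every vector and every $l\in[n+T,n+(N-1)T]$,
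\begin{equation}\label{eq:expansion}
\max(\abs{v_{l-T}},\abs{v_{l+T}})\ge\lambda\abs{v_l}.
\end{equation}
Indeed, suppose that this fails, with $\abs{v_l}=1$. Since there is no peak,
$\abs{v_j}<\lambda^2$ on $[l-T,l+T]$. Since there is no peak centered at $l$, we
have $\abs{v_j}>1/\lambda$ on all of $[l-T,l]$ or on all of $[l,l+T]$. That
interval is a plateau, which was excluded. Note that~\eqref{eq:expansion} forces
$\lambda\le L^T$.

\emph{Step 2.} Let $g_k$, $0\le k<N$, be the flow map from time $n+kT$ to time
$n+(k+1)T$ of the periodic extension of $u$ to $\Real^2$. It moves points by at
most $LT$, and the first two derivatives of $g_k^{\pm1}$ are at most $e^{CT}$.

As $\norm{Dg_0}\ge1$, there is a straight segment $\gamma_0$ of length $e^{-CT}$
whose unit tangent $e$ satisfies $\abs{Dg_0\,e}\ge1/2$ along $\gamma_0$. Put
$\gamma_{k+1}=g_k(\gamma_k)$. By~\eqref{eq:expansion} and induction, each $g_k$
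with $k\ge1$ stretches every tangent vector of $\gamma_k$ by at least $\lambda$.

From now on $k=N-1$. The simple arc $\gamma_k$ has length at least
$\lambda^ke^{-CT}$ and lies in a disc of radius $1+LkT$. If $G=g_{k-1}^{-1}$, its
unit tangent $\xi$ satisfies $\abs{DG\,\xi}\le1/\lambda$.

\emph{Step 3.} We have $\norm{DG}\ge\lambda$ everywhere. Otherwise,
by~\eqref{eq:expansion}, $Dg_k$ would stretch every vector at some point, although
its determinant is one. So the direction most stretched by $DG$ is a smooth line
field on $\Real^2$. Orient it to obtain a unit vector field $X$. The two
eigenvalues of $DG^{\mathsf T}DG$ differ by at least one, so $\abs{DX}\le e^{CT}$.
On $\gamma_k$ we have $\lambda\abs{\xi\cdot X}\le\abs{DG\,\xi}\le1/\lambda$. Thus
$X$ is almost perpendicular to $\gamma_k$.

No trajectory of $X$ meets $\gamma_k$ at two different times. If one did, the
piece between two consecutive meetings, together with a subarc of $\gamma_k$, would
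bound a disc that is forward or backward invariant. By the Poincar\'e--Bendixson
theorem $X$ would have a zero in that disc.

Hence the trajectories of length $e^{-CT}$ issued from $\gamma_k$ sweep out a
region without overlap. If $C$ is large, the Jacobian of this sweep is at least
$1/4$. The region has area at least $\lambda^ke^{-CT}$ and lies in a disc of
radius $2+LkT$. Therefore
\[
\lambda^k\le e^{CT}k^2\le e^{CT}\lambda^{k/2},
\]
and $N-1=k\le CT/\log\lambda$.
\end{proof}

To make use of a peak we allow small errors in the derivative as well as in the
position.

\begin{definition}
A \emph{framed $\eta$-chain} is an $\eta$-chain together with matrices
\[
A_j=Q_jDf_j(x_j),\qquad Q_j\in SL_2(\Real),\qquad\norm{Q_j-I}\le\eta .
\]
The \emph{steering time} $\sigma(\eta)$ is the least integer $S\ge1$ with the
following property. For all $m\ge0$, all $x,y\in\Tor^2$ and all lines $\ell,\ell'$
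through the origin of $\Real^2$, there is a framed $\eta$-chain with $x_m=x$,
$x_{m+S}=y$ and $A_{m+S-1}\cdots A_m\,\ell=\ell'$.
\end{definition}

\begin{lemma}\label{lemma:steering}
\leavevmode
\begin{enumerate}[label={\alph*)}]
\item For every smooth flow, $\sigma(\eta)\le C\eta^{-3}$.
\item If $\tau(\eta)\le a\abs{\log\eta}^p$ for all $\eta\le1/2$, where $p\ge1$,
then $\sigma(\eta)\le C\abs{\log\eta}^{2p-1}$ with $C=C(L,a,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\le1/4$ and $\lambda=4/\eta$. Peaks of a framed chain are defined as
before, with $v_{j+1}=A_jv_j$.

\emph{Step 1.} We claim that every time interval of integer length $W$ carries a
framed $\eta$-chain with a peak, for some $W\le C\eta^{-3}$ in case a) and some
$W\le C\abs{\log\eta}^{2p-1}$ in case b).

In case a), apply Lemma~\ref{lemma:peak} with the least even $T$ such that
$(1+\eta)^{T/2}\ge\lambda^4$. If it gives a peak, take $Q_j=I$. If it gives a
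plateau, take $Q_j$ symmetric with eigenvector $v_{j+1}$. Choose the eigenvalue to
be $1+\eta$ on the first half of the plateau and $(1+\eta)^{-1}$ on the second
half. This creates a peak at the midpoint. Since
$T\le C\eta^{-1}\abs{\log\eta}$, the bound on $W$ follows.

In case b) we exclude plateaus. Along a plateau of length $T$, write the
derivatives in the positively oriented orthonormal frames whose first vectors are
$v_j/\abs{v_j}$. They are upper triangular, with off-diagonal entries
$\abs{b_j}\le L$. Their product from time $i$ to time $j$ has diagonal entries
$(\abs{v_j}/\abs{v_i})^{\pm1}$ and off-diagonal entry
\[
\sum_{i\le l<j}\frac{\abs{v_j}}{\abs{v_{l+1}}}\;b_l\;\frac{\abs{v_i}}{\abs{v_l}} .
\]
So its norm is at most $\Gamma=2LT\lambda^6$. By~\eqref{eq:slow},
\[
T<\tau(c\,\eta^{12}T^{-4})\le C(\abs{\log\eta}+\log T)^p .
\]
This is false for $T=\lceil C'\abs{\log\eta}^p\rceil$ with $C'$ large. With this
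$T$, Lemma~\ref{lemma:peak} gives a peak, and the claim follows.

\emph{Step 2.} Let $i<l<j$ be a peak. Let $A$ be the product of the matrices from
time $i$ to time $l$, and $B$ the product from $l$ to $j$. There is a unit vector
$v$ with $\abs{A^{-1}v}\le1/\lambda$ and $\abs{Bv}\le1/\lambda$. In particular
$\norm A\ge\lambda$ and $\norm B\ge\lambda$.

Let $\ell_1,\ell_2$ be any two lines. Choose a unit vector $e_1$ at angle at most
$\eta$ from $\ell_1$ and at least $\eta$ from the line most contracted by $A$. Then
\[
\abs{Ae_1}\ge\lambda\sin\eta,\qquad
\abs{\det(Ae_1,v)}=\abs{\det(e_1,A^{-1}v)}\le1/\lambda .
\]
So the sine of the angle between the lines of $Ae_1$ and $v$ is at most
$1/(\lambda^2\sin\eta)\le\eta/8$. The same argument for $B^{-1}$ gives a unit
vector $e_2$, at angle at most $\eta$ from $\ell_2$, such that the line of
$B^{-1}e_2$ is equally close to that of $v$. Hence there are rotations
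$R_1,R_2,R_3$, by angles at most $\eta$, with
\[
R_3BR_2AR_1\,\ell_1=\ell_2 .
\]

\emph{Step 3.} Given $m,x,y,\ell,\ell'$, write $\tau=\tau(\eta)$ and take a peak
$i<l<j$ in $[m+\tau,m+\tau+W]$. Connect $x$ at time $m$ to $x_i$, and $x_j$ to $y$
at time $m+2\tau+W$, by $\eta$-chains with $Q=I$. Let $\ell_1$ be the image of
$\ell$ along the first chain, and $\ell_2$ the preimage of $\ell'$ along the second.
Multiply $Q_{i-1}$, $Q_{l-1}$, $Q_{j-1}$ on the left by $R_1$, $R_2$, $R_3$. We
obtain a framed $2\eta$-chain taking $(x,\ell)$ to $(y,\ell')$. Thus
$\sigma(2\eta)\le2\tau(\eta)+W$. This proves b), and with
Lemma~\ref{lemma:connection}~a) it proves a).
\end{proof}

Steering stretches the particle by at most $e^{C\sigma}$. By aiming at a
contracted direction we can cancel more than that, and so keep the total
stretching bounded forever.

\begin{lemma}\label{lemma:bounded}
For every $x_0$ there is a framed $\eta$-chain $(x_j,A_j)_{j\ge0}$ starting at
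$x_0$ such that the products $M_n=A_{n-1}\cdots A_0$ satisfy
$\norm{M_n}\le e^{C\sigma(\eta)}$ for all $n$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\eta)$ and $H=(2L)^\sigma$. Any product of at most $\sigma$
matrices of a framed chain has norm at most $H$. Put $K=4LH^2$. Suppose that the
chain has been built up to a time $n$ at which $\norm{M_n}\le K$. This is the case
for $n=0$.

Fix any point $y$ and consider $D\Phi_{n+\sigma,j}(y)$ for $j\ge n+\sigma$. If the
norms of these matrices stay below $2H$, connect $x_n$ to $y$ in $\sigma$ steps and
then follow the orbit of $y$ forever. All later products have norm at most $2H^2K$.

Otherwise let $B$ be the first of these matrices with norm at least $2H$, so that
$\norm B\le2LH$. Choose an orthonormal basis $e,e'$ with $\abs{M_ne'}\le1$. In
$\sigma$ steps, steer $x_n$ to $y$ and the line of $M_ne$ to the line most
contracted by $B$. Let $P$ be the product over these steps. Then follow the orbit of
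$y$ until the time that defines $B$. We have
\[
\abs{BPM_ne}\le\frac{HK}{2H}=\frac K2,\qquad
\abs{BPM_ne'}\le2LH\cdot H=\frac K2 .
\]
So $\norm{BPM_n}\le K$, and the construction can be repeated. At the intermediate
times the norm is at most $2LH^2K$.
\end{proof}

Finally, a framed chain is a true orbit of a nearby flow.

\begin{lemma}\label{lemma:realization}
Given a framed $\eta$-chain, there are smooth divergence-free fields $w_j(t,x)$,
vanishing unless $j+\frac14\le t\le j+\frac34$, such that the flow of $u+w_j$ from
time $j$ to time $j+1$ sends $x_j$ to $x_{j+1}$ with derivative $A_j$. Moreover
$\norm{w_j}_{C^k}\le C_k\eta$ for every $k$, where $C_k$ depends only on $k$ and $u$.
\end{lemma}

\begin{proof}
Work in flat coordinates around $y=f_j(x_j)$. Put $b=x_{j+1}-y$ and $Z=\log Q_j$.
Then $Z$ has trace zero and $\abs b+\norm Z\le C\eta$. The affine isotopy
\[
z\mapsto y+sb+e^{sZ}(z-y),\qquad 0\le s\le1,
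\]
is generated by the divergence-free field $b+Z(z-y-sb)$. Take its stream function
vanishing at $y$, and multiply it by a fixed cutoff equal to one on $B(y,1/8)$ and
supported in $B(y,1/4)$. We get a divergence-free field $V_s$ on $\Tor^2$ with all
derivatives of size $O(\eta)$. Its flow $G_s$ satisfies $G_1(y)=x_{j+1}$ and
$DG_1(y)=Q_j$.

Fix a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ on
$(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. The maps
\[
\Phi_{j+1,t}\circ G_{\zeta(t-j)}\circ f_j,\qquad j\le t\le j+1,
\]
go from the identity to $G_1\circ f_j$. Their velocity field is $u+w_j$, where
$w_j=\zeta'(t-j)\,(\Phi_{j+1,t})_*V_{\zeta(t-j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Apply Lemma~\ref{lemma:realization} to the chain of Lemma~\ref{lemma:bounded}, and
put $\tilde u=u+\sum_jw_j$. Then $D\tilde\Phi_{0,n}(x_0)=M_n$, so
$\Lambda\le e^{C\sigma(\eta)}$. Part a) follows from Lemma~\ref{lemma:steering}~a).
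If $u$ mixes uniformly at an exponential rate, Lemma~\ref{lemma:connection}~b)
gives $\tau(\eta)\le a\abs{\log\eta}$. Then Lemma~\ref{lemma:steering}~b) with
$p=1$ proves b).

For c), we may assume that $\theta_0\ge\theta_0(x_0)/2>0$ on $B(x_0,r_0)$, with
$r_0\le1/4$. The derivative of $\tilde\Phi$ between any two times along the orbit
of $x_0$ has norm at most $\Lambda^2$. Apply Lemma~\ref{lemma:stay} to true orbits
of $\tilde u$, run backward from time $n\ge1$ to time $0$. It shows that
$\tilde\Phi_{0,n}(B(x_0,r_0))$ contains a disc of radius $cr_0\Lambda^{-4}/n$. The
flow over a unit of time is uniformly bi-Lipschitz. So for every $t\ge0$ we have
$\theta(t)\ge\theta_0(x_0)/2$ on a disc of radius
\begin{equation}\label{eq:radius}
r(t)=\frac{c\,r_0}{\Lambda^4(1+t)} .
\end{equation}
A rescaled bump $\chi\ge0$ supported in this disc satisfies
$\int\theta(t)\chi\ge c\,r(t)^2$ and $\norm\chi_{\dot H^s}\le Cr(t)^{1-s}$. Hence
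$\norm{\theta(t)}_{\dot H^{-s}}\ge c\,r(t)^{1+s}$.
\end{proof}

We turn to Theorem~\ref{thm:generic}. After permuting and reflecting the
coordinates of $\Tor^d$ and changing the unit of time, we may assume that
$\omega_1=1$ and that $\omega_2=\alpha$ is irrational. These changes do not affect
the statement. We write $\tau_U$ for the connection time of the flow defined by $U$.

\begin{lemma}\label{lemma:no_open}
Let $a,p\ge1$. There is no nonempty open set $\calN\subset\calX$ such that
\begin{equation}\label{eq:polylog}
\tau_U(\eta)\le a\abs{\log\eta}^p\qquad\text{for all }U\in\calN\text{ and }\eta\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\calN$ is such a set and fix $U\in\calN$. Let $q$ be a large
denominator in the continued fraction expansion of $\alpha$. The points $j\alpha$,
$0\le j<q$, are then at distance at least $1/(2q)$ from each other in
$\Real/\Integ$. Put
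\[
\eta=e^{-(\log q)^2}.
\]
Lemmas~\ref{lemma:steering} and~\ref{lemma:bounded} give a framed $\eta$-chain for
$U$ with $\norm{M_n}\le\Lambda:=\exp(C(\log q)^{4p})$. Let $w_j$ be the fields of
Lemma~\ref{lemma:realization}.

We fit the first $q$ of these fields into one quasi-periodic perturbation. Let
$\beta$ be a smooth function on $\Real/\Integ$, supported within $1/(8q)$ of $0$,
with $\beta(0)=1$ and $\norm\beta_{C^k}\le C_kq^k$. For $\phi\in\Tor^d$, with
$\phi_1$ taken in $[0,1]$, define
\[
W_q(\phi,x)=\sum_{j=0}^{q-1}\beta\bigl(\phi_2-\alpha(j+\phi_1)\bigr)\,w_j(j+\phi_1,x).
\]
Each term vanishes for $\phi_1$ near $0$ and $1$, so $W_q\in\calX$. The terms have
disjoint supports, so $\norm{W_q}_{C^k}\le C_kq^k\eta$. This tends to zero for
every $k$, and therefore $U+W_q\in\calN$ for large $q$.

Let $t\in[i,i+1]$ with $0\le i<q$, and take $\phi=t\omega$. The first factor of the
$j$th term is then $\beta((i-j)\alpha)$, which is $1$ for $j=i$ and $0$ otherwise.
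So $W_q(t\omega,x)=w_i(t,x)$. Thus the first $q$ steps of the chain form a true
orbit of $U+W_q$, and the derivative between any two of its times has norm at most
$\Lambda^2$. We may take $L$ independent of $q$. Now~\eqref{eq:slow}
and~\eqref{eq:polylog} give
\[
q<\tau_{U+W_q}\Bigl(\frac1{4L\Lambda^4q^2}\Bigr)\le C(\log q)^{4p^2},
\]
which is false for large $q$.
\end{proof}

Theorem~\ref{thm:generic}~a) concerns one datum and one initial time. On an open
set of flows this carries as much information as~\eqref{eq:uniform}.

\begin{lemma}\label{lemma:one_datum}
Let $\theta_0$ be as in Theorem~\ref{thm:generic}, and let $m\ge1$ be an integer.
Suppose that the set
\[
F_m=\bigl\{U\in\calX:\norm{\theta(t)}_{\dot H^{-m}}\le m\,e^{-t^{1/m}}
\text{ for all }t\ge0\bigr\}
\]
has an interior point $U_0$. Then all $U$ in some neighborhood of $U_0$
satisfy~\eqref{eq:uniform} with the same $k$ and the same rate
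$\rho(n)=Ce^{-n^{1/m}/2}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $U_0$, $\theta_0$ and $m$. Put
$E(t)=e^{-t^{1/m}}$.

\emph{Step 1.} For $b\in\Tor^d$ let $U^b=U(\cdot+b,\cdot)$. If $\psi$ is a smooth
area-preserving diffeomorphism of $\Tor^2$, the push-forward $\psi_*U^b\in\calX$
depends continuously on $(U,b,\psi)$. So there are a neighborhood $\calN$ of $U_0$,
an integer $r\ge m$ and a small $\delta>0$ such that $\psi_*U^b\in F_m$ whenever
$U\in\calN$, $\abs b<\delta$ and $\psi\in\calO$. Here $\calO$ is the set of such
diffeomorphisms at $C^r$ distance less than $\delta$ from the identity. We may
assume that $\calN$ is bounded in $C^{r+2}$.

Fix such $U$ and $b$, and let $\Psi_t$ be the flow map of $U^b$ from time $0$. The
flow map of $\psi_*U^b$ is $\psi\circ\Psi_t\circ\psi^{-1}$. Testing its solution
against $g\circ\psi^{-1}$ gives
\begin{equation}\label{eq:rearranged}
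\Bigl|\int(\theta_0\circ\psi)\,(g\circ\Psi_t)\Bigr|\le CE(t)\norm g_{C^m}
\qquad\text{for all }\psi\in\calO .
\end{equation}

\emph{Step 2.} There are $\psi_1,\dots,\psi_J\in\calO$ such that the gradients of
the functions $\theta_i=\theta_0\circ\psi_i$ span $\Real^2$ at every point. Indeed,
arbitrarily close to a given $x$ there is $y$ with $\nabla\theta_0(y)\ne0$. Take the
translation sending $x$ to $y$, and the same translation followed by a small
rotation about $y$, cut off by means of its stream function. These two maps give
independent gradients near $x$. We conclude by compactness.

Let $\norm H_{C^{r+2}}\le1$, and let $G_\eps$ be the flow of $\nabla^\perp H$. There
is $\eps_0>0$, independent of $H$, such that $\psi_i\circ G_\eps\in\calO$ for
$0\le\eps\le\eps_0$. Uniformly on $\Tor^2$,
\[
\nabla^\perp H\cdot\nabla\theta_i=\frac{\theta_i\circ G_\eps-\theta_i}{\eps}+O(\eps).
\]
Apply~\eqref{eq:rearranged} to $\psi_i\circ G_\eps$ and to $\psi_i$, with
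$\eps=\eps_0E(t)^{1/2}$. By homogeneity, for every smooth $H$,
\[
\Bigl|\int(\nabla^\perp H\cdot\nabla\theta_i)\,(g\circ\Psi_t)\Bigr|
\le CE(t)^{1/2}\norm H_{C^{r+2}}\norm g_{C^m}.
\]

\emph{Step 3.} Let $h$ be smooth with mean zero. By the spanning property we can write
\[
\nabla\Delta^{-1}h=-\sum_iH_i\nabla^\perp\theta_i,\qquad
\norm{H_i}_{C^{r+2}}\le C\norm h_{C^{r+2}} .
\]
Taking the divergence gives $h=\sum_i\nabla^\perp H_i\cdot\nabla\theta_i$. Therefore
\begin{equation}\label{eq:all_data}
\Bigl|\int h\,(g\circ\Psi_t)\Bigr|\le CE(t)^{1/2}\norm h_{C^{r+2}}\norm g_{C^m}.
\end{equation}

It remains to vary the initial time. A linear flow on a torus is uniformly
recurrent, so there is $T_0$ such that every interval $[j,j+T_0]$ contains a time
$s$ with $\dist(s\omega,0)<\delta$. For $b=s\omega$ we have $\Psi_t=\Phi_{s,s+t}$.
Composition with $\Phi_{j,s}^{-1}$ is bounded on $C^{r+2}$, uniformly in $j$ and in
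$U\in\calN$. For $n\ge T_0$, apply~\eqref{eq:all_data} to $h\circ\Phi_{j,s}^{-1}$
with $t=j+n-s$. This gives~\eqref{eq:uniform} from the initial time $j$, with
$k=r+2$. For $n<T_0$ the bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The sets $F_m$ are closed, because $\theta(t)$ depends continuously on $U$ for each
$t$. If one of them had an interior point, Lemmas~\ref{lemma:one_datum}
and~\ref{lemma:connection}~b) would give~\eqref{eq:polylog} with $p=m$ on an open
set. This contradicts Lemma~\ref{lemma:no_open}. So a generic $U$ lies in no $F_m$.
On the other hand, if the upper limit in a) is finite for some $\gamma$ and $s$,
then $U\in F_m$ for large $m$. This proves a).

For b), let $F'_m$ be the set of $U$ such that
\[
\norm{S^\kappa_{s,\,s+m\abs{\log\kappa}^m}}\le\tfrac12
\qquad\text{for all }s\ge0\text{ and }0<\kappa\le1/3 .
\]
It is closed, by the energy estimate for the difference of two solutions. Near an
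interior point of $F'_m$, Lemma~\ref{lemma:connection}~c) would
give~\eqref{eq:polylog} with $p=m+1$. So $F'_m$ has empty interior. If the upper
limit in b) is finite for some $p$, then $U\in F'_m$ for large $m$. Here the values
of $\kappa$ away from zero are covered by the bound $\tdis(\kappa)\le1/\kappa$,
which follows from the Poincar\'e inequality.
\end{proof}

\section{Discussion and corollaries}\label{sec:discussion}

\subsection{Relation to earlier work}
The lower bounds of~\cite{cdl,ikx,seis,leger} hold for every flow and come from
averaged quantities such as $\mathcal V$. Ours come from the neighborhood of a
single trajectory. That set can be far too small to affect $\mathcal V$, and we
make no claim on the growth of $\mathcal V$.

Our results are consistent with the almost sure exponential mixing
of~\cite{bbps,bczg,cooperman}, since the perturbations are chosen and not random.
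In particular Theorem~\ref{thm:generic} is a statement about Baire category and
does not exclude fast mixing with positive probability. Bounds on the dissipation
time in terms of the mixing rate are proved in~\cite{czde,fi}; exponential mixing
gives $\tdis(\kappa)\le C\abs{\log\kappa}^2$. Theorem~\ref{thm:generic}~b) says that
this weaker property also fails generically.

Several ingredients are classical. Turning an expanded direction onto a contracted
one by small rotations is the idea behind the theorem of Ma\~n\'e and
Bochi~\cite{bochi}. Inequality~\eqref{eq:expansion} is a finite-time form of
Ma\~n\'e's quasi-Anosov condition~\cite{mane}. The comparison of length with area in
Lemma~\ref{lemma:peak} is a two-dimensional version of the length-versus-volume
argument of Brin, Burago and Ivanov~\cite{bbi}. It is the only place where we use
that the lifted maps move points a bounded distance. This hypothesis cannot be
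dropped, since a hyperbolic automorphism of $\Tor^2$ mixes exponentially and
stably. What we add is the bound on the steering time by the connection time, and
its use in Lemmas~\ref{lemma:bounded} and~\ref{lemma:no_open}.

\subsection{The geometric mixing scale}
Fix $0<\nu<1$. As in~\cite{leger}, the geometric mixing scale is the infimum of the
radii $\eps$ such that the average of $\theta(t)$ over every disc of radius $\eps$
is at most $(1-\nu)\norm{\theta_0}_\infty$ in absolute value.

\begin{prop}
Let $\theta_0\ne0$ be continuous. Every smooth flow is a limit, in every $C^k$ norm,
of smooth flows for which the geometric mixing scale is at least $c/(1+t)$ for some
$c>0$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:unstable} at a maximum point $x_0$ of $\abs{\theta_0}$. Choose
$r_0$ so that $\abs{\theta_0}>(1-\nu)\norm{\theta_0}_\infty$ on $B(x_0,r_0)$. The
image of this disc contains a disc of the radius~\eqref{eq:radius}.
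\end{proof}

\subsection{Time-periodic flows}
A periodic flow is an element of $\calX$ that depends on only one angle. By
Theorem~\ref{thm:generic}, its exponential mixing can be destroyed by an arbitrarily
small perturbation involving any prescribed incommensurate frequency. The
perturbation can also be kept periodic if its period may be a multiple of the
original one.

\begin{prop}\label{prop:periodic}
Every smooth flow of period one is a limit, in every $C^k$ norm, of smooth flows of
integer period whose period map has a fixed point with derivative $I$. The bound of
Theorem~\ref{thm:unstable}~c) holds for these flows, with $x_0$ the fixed point.
\end{prop}

\begin{proof}
The pairs $(x_n,M_n)$ of Lemma~\ref{lemma:bounded} lie in a compact subset of
$\Tor^2\times SL_2(\Real)$. So there are $m<n$ with $\dist(x_m,x_n)\le\eta$ and
$\norm{M_mM_n^{-1}-I}\le\eta$. Replace $x_n$ by $x_m$ and $Q_{n-1}$ by
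$M_mM_n^{-1}Q_{n-1}$. This closes the chain on $[m,n]$ into a framed $3\eta$-chain
with product $I$. Repeat it periodically in both directions of time and apply
Lemma~\ref{lemma:realization}. The perturbation has period $n-m$. The derivative
along the resulting periodic orbit is bounded, which is all that the proof of
Theorem~\ref{thm:unstable}~c) uses.
\end{proof}

\subsection{The polynomial bound on $\Lambda$ is sharp}
Theorem~\ref{thm:unstable}~b) is optimal up to the value of the exponent.

\begin{prop}
Let $u$ mix uniformly at an exponential rate, and let $\tilde u$ be a smooth flow
with $\norm{\tilde u-u}_{C^2}\le\eta$. Then for every $x_0$,
\[
\sup_{t\ge0}\norm{D\tilde\Phi_{0,t}(x_0)}\ge c\,\eta^{-1/4}\abs{\log\eta}^{-1/2},
\]
where $c>0$ depends only on $u$.
\end{prop}

\begin{proof}
Call the left side $\Lambda$. Every $\eta$-chain for $u$ is a $C\eta$-chain for
$\tilde u$. So the connection time of $\tilde u$ at precision $C\eta$ is at most
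$T:=\tau(\eta)\le C\abs{\log\eta}$. Comparing with~\eqref{eq:slow} for
$\Gamma=\Lambda^2$ gives $C\eta>1/(4L\Lambda^4T^2)$.
\end{proof}

\subsection{What is not proved}\label{sec:open}
We have not shown that exponential mixing is non-generic among smooth flows of a
\emph{fixed} period. In Lemma~\ref{lemma:no_open} the second frequency keeps the $q$
kicks at distance $1/(2q)$ from each other in phase, so they can be applied
independently. With one frequency they all act at the same phase, and a kick
disturbs the chain whenever the chain returns close to the place where it was
applied. We do not know how to control these returns with perturbations that are
small in $C^\infty$.

We also do not know whether a generic quasi-periodic flow fails to mix at polynomial
rates. The loss $e^{C\sigma}$ in Lemma~\ref{lemma:bounded} is too large for our
argument to reach them.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lemma:connection}~c)}
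Let $\kappa=\eta^4$, and fix $m$, $x$ and $y$. Consider the diffusion
\[
dX_t=u(t,X_t)\,dt+\sqrt{2\kappa}\,dB_t,\qquad t\ge m+1,
\]
with $X_{m+1}$ uniformly distributed in $B(f_m(x),\eta)$. Its density $h_t$ solves the
advection-diffusion equation, and $\norm{h_{m+1}-1}_{L^2}\le C/\eta$. This norm is
halved on every time interval of length $1+\tdis(\kappa)$. So there is an integer
\[
1\le n\le C\abs{\log\eta}\,(1+\tdis(\kappa))
\]
with $\norm{h_{m+1+n}-1}_{L^2}\le\eta/10$. By the Cauchy--Schwarz inequality,
$X_{m+1+n}$ lies in $B(y,\eta/2)$ with probability at least $\eta^2/2$. Since
$\tdis(\kappa)\le1/\kappa$, we also have $n\le C\eta^{-5}$.

Gronwall's inequality gives
\[
\dist\bigl(X_{j+1},f_j(X_j)\bigr)\le C\sqrt\kappa\sup_{j\le t\le j+1}\abs{B_t-B_j}.
\]
The probability that this exceeds $\eta/2$ in one of the $n$ steps is at most
$Cn\,e^{-c/\eta^2}$, which is less than $\eta^2/2$ for small $\eta$. Hence some sample
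path is an $\eta/2$-chain that starts in $B(f_m(x),\eta)$ and ends in $B(y,\eta/2)$.
Put $x$ in front of it and replace its last point by $y$. The result is an
$\eta$-chain of $n+1$ steps from $x$ to $y$. \qed

\begin{thebibliography}{99}

\bibitem{acm} G. Alberti, G. Crippa and A. L. Mazzucato, \emph{Exponential
self-similar mixing by incompressible flows}, J. Amer. Math. Soc. \textbf{32} (2019),
445--490.

\bibitem{bbps} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, \emph{Almost-sure
exponential mixing of passive scalars by the stochastic Navier--Stokes equations},
Ann. Probab. \textbf{50} (2022).

\bibitem{bczg} A. Blumenthal, M. Coti Zelati and R. S. Gvalani, \emph{Exponential
mixing for random dynamical systems and an example of Pierrehumbert}, Ann. Probab.
\textbf{51} (2023).

\bibitem{bochi} J. Bochi, \emph{Genericity of zero Lyapunov exponents}, Ergodic Theory
Dynam. Systems \textbf{22} (2002), 1667--1696.

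\bibitem{brc} A. Bou-Rabee and W. Cooperman, \emph{Superexponential mixing with shears
and rotations}, arXiv:2612.03858.

\bibitem{bressan} A. Bressan, \emph{A lemma and a conjecture on the cost of
rearrangements}, Rend. Sem. Mat. Univ. Padova \textbf{110} (2003), 97--102.

\bibitem{bbi} M. Brin, D. Burago and S. Ivanov, \emph{On partially hyperbolic
diffeomorphisms of $3$-manifolds with commutative fundamental group}, in Modern
Dynamical Systems and Applications, Cambridge Univ. Press, 2004.

\bibitem{cooperman} W. Cooperman, \emph{Exponential mixing by shear flows}, SIAM J.
Math. Anal. \textbf{55} (2023), 7513--7528.

\bibitem{czde} M. Coti Zelati, M. G. Delgadino and T. M. Elgindi, \emph{On the relation
between enhanced dissipation timescales and mixing rates}, Comm. Pure Appl. Math.
\textbf{73} (2020).

\bibitem{cdl} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for
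the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

\bibitem{elm} T. M. Elgindi, K. Liss and J. C. Mattingly, \emph{Optimal enhanced
dissipation and mixing for a time-periodic, Lipschitz velocity field on $\Tor^2$},
Duke Math. J. \textbf{174} (2025).

\bibitem{ez} T. M. Elgindi and A. Zlato\v s, \emph{Universal mixers in all dimensions},
Adv. Math. \textbf{356} (2019).

\bibitem{fi} Y. Feng and G. Iyer, \emph{Dissipation enhancement by mixing},
Nonlinearity \textbf{32} (2019).

\bibitem{ikx} G. Iyer, A. Kiselev and X. Xu, \emph{Lower bounds on the mix norm of
passive scalars advected by incompressible enstrophy-constrained flows}, Nonlinearity
\textbf{27} (2014).

\bibitem{jz} N. Jiang and W. Zhang, \emph{A smooth autonomous flow with exponential
mixing on the three-torus}, arXiv:2610.15717.

\bibitem{leger} F. L\'eger, \emph{A new approach to bounds on mixing}, Math. Models
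Methods Appl. Sci. \textbf{28} (2018), 829--849.

\bibitem{mane} R. Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic
manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem{newhouse} S. E. Newhouse, \emph{Quasi-elliptic periodic points in conservative
dynamical systems}, Amer. J. Math. \textbf{99} (1977), 1061--1087.

\bibitem{seis} C. Seis, \emph{Maximal mixing by incompressible fluid flows},
Nonlinearity \textbf{26} (2013).

\bibitem{yz} Y. Yao and A. Zlato\v s, \emph{Mixing and un-mixing by incompressible
flows}, J. Eur. Math. Soc. \textbf{19} (2017).

\end{thebibliography}

\end{document}
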